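\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\del}{\partial}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

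\begin{document}

\title[Straightening the leak]{Straightening the leak: a direct proof of topological recursion for leaky Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Kramer derived topological recursion for Hurwitz numbers of fixed leakiness by matching closed formulae for the multidifferentials against the outcome of four $x$--$y$ swaps and three symplectic dualities. We give a direct proof, which uses neither closed formulae nor duality theorems. The cut-and-join operator produces two explicit differential operators. Conjugating the first to a function yields the multidifferentials, and conjugating the second to a function yields the loop equations.

The theorem needs a non-degeneracy assumption, which is implicit in the original proof. We work under a weaker one, and show that the statement fails if it is dropped.
\end{abstract}

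\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Many families of Hurwitz numbers are computed by the topological recursion of Eynard and Orantin \cite{EO07}. For diagonal cut-and-join operators, this was established in wide generality in \cite{ACEH20,BDKS24}. A proof of such a statement has two parts: the \emph{loop equations} at the ramification points, and the \emph{projection property}, which forbids poles anywhere else. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin have since shown that both parts can be carried from one spectral curve to another by the $x$--$y$ swap \cite{ABDKS25c,ABDKS25a} and by symplectic duality \cite{ABDKS24}.

\subsection{Leaving the diagonal}
The leaky Hurwitz numbers of \cite{CMR25,AKL25} come from cut-and-join operators supported at a distance $k>0$ from the diagonal. Hahn and Kramer \cite{HK26} found the spectral curves of such operators by following a Hamiltonian flow. Their main theorem, \cite[Theorem~7.1]{HK26}, asserts topological recursion on these curves when the operator is given by a rational function $\bar w$ without repeated factors, and the secondary ramification by a rational function $S$.

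Their proof first extends the closed formulae of \cite{BDKS22} by means of a Moyal flow. It then reaches the same spectral curve from a trivial one through seven dualities. Finally, it matches the two resulting expressions by an explicit calculation, with a separate calculation for one-point differentials. We know of no other proof. Wang and Yang \cite{WY26} treat quasi-polynomiality and $N$-point functions for leaky completed cycles, but not the recursion.

\subsection{Our results}
We prove the theorem directly from the definition of the recursion, see Theorem~\ref{thm:main}. The only outside inputs are Wick's theorem and the boson--fermion correspondence. The proof has three steps.
\begin{enumerate}
\item The functions $X^k=e^{kx}$ and $y$ of the spectral curve lift to differential operators $\hat A$ and $\hat y$, given by the same formulae up to a shift by $k\hbar/2$.
\item Either operator can be \emph{straightened}, i.e.\ conjugated to its leading term. After straightening $\hat A$, a certain product of fermionic propagators restricts on the diagonal to the multidifferential. After straightening $\hat y$, the same product restricts to the expression in the loop equation.
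\item Hence the projection property holds where $\hat A$ can be straightened without introducing poles, and the loop equations hold where $\hat y$ can, up to an estimate on one scalar function. Both are read off from the formulae for the operators.
\end{enumerate}

We stress that \cite[Theorem~7.1]{HK26} cannot be taken word for word: it fails for $k=2$, $\bar w(s)=s$, $S(z)=z/(1+z^2)$, see Example~\ref{ex:Bessel}. The introduction of \cite{HK26} announces the result for generic data, and its proof inherits genericity conditions from symplectic duality. Our Assumption~\ref{ass} is weaker than those conditions, see Remark~\ref{rem:compare}. For non-constant polynomials $\bar w$ and $S$, with $\bar w$ free of repeated factors, it is necessary as well as sufficient, see Proposition~\ref{prop:necessary}.

Several ideas are borrowed. Our operators quantise the flow of \cite{HK26}. They are of the kind introduced by Kac and Schwarz \cite{KS91} and used in Hurwitz theory in \cite{ALS16,ACEH20}, and straightening is a version of the dressing argument of Schur and Sato. The passage from determinantal formulae to loop equations goes back to \cite{BE09,BBE15}; see \cite{ABDKS26,CH26} for recent proofs of recursions in other problems through fermionic kernels. That fermions undergo a Fourier transform when $x$ and $y$ are exchanged is known from \cite{KM95,ADKMV06}. The closest precursor is \cite{ABDKS25b}, where the $x$--$y$ swap is shown to act on the propagator by a formal Gaussian integral. Proposition~\ref{prop:y} is an operator form of that result for a single argument, and we prove it from scratch.

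\subsection{Future work}
Two questions remain open here.
\begin{itemize}
\item With several non-zero diagonals, the conjugated operators still exist, but we have no formula from which to read off their poles.
\item Section~\ref{sec:frames} does not use Assumption~\ref{ass}. It may therefore help to find the terms which the recursion is missing in the cases of Section~\ref{sec:degenerate}.
\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:frames} carries out steps (1) and (2), and Section~\ref{sec:TR} states the theorem and carries out step (3). Section~\ref{sec:degenerate} contains the counterexamples and is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $\set n=\{1,\dotsc,n\}$ and $z_I=(z_i)_{i\in I}$. Let $\mc D$ be the ring of power series in $\hbar$ whose coefficients are rational differential operators on half-densities $f(z)\sqrt{dz}$. Its elements of order zero are called \emph{functions}. An element is invertible if its leading term, i.e.\ its value at $\hbar=0$, is a non-zero function. Vector fields act by Lie derivative. Thus $\del_x$ differentiates the coefficient of $\sqrt{dx}$, and the Euler field acts as $\theta=z\del_z+\frac12$.

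Given $p\in\P^1$, let $t=z-p$, or $t=1/z$ if $p=\infty$, and let $\mc O$ be the ring of rational functions without a pole at $p$. An operator is \emph{holomorphic at $p$} if it lies in $\mc O[\del_t]\set\hbar$. Among these operators, we single out
\begin{equation}
L=\mc O[t\del_t]\set\hbar,\qquad \Gamma_m=1+\hbar\,t^mL\quad(m\ge0).
\end{equation}
Conjugation by a non-zero rational function $f$ preserves $L$. So $\Gamma_m$ is a group, normalised by $f$. From $VfV^{-1}=f+[V,f]V^{-1}$ we get
\begin{equation}\label{eq:estimate}
VfV^{-1}\in f+\hbar\,t^{m+1}\tfrac{df}{dt}\,L\qquad\text{for }V\in\Gamma_m.
\end{equation}

A \emph{kernel} is a half-density $N(z_+,z_-)$ in two variables, with poles only on the diagonal and on lines $z_\pm=\text{const}$, at each order in $\hbar$. For an operator $P$, we write $PN$ for its action in $z_+$, and $NP$ for the action of its transpose in $z_-$. Transposition fixes functions and negates vector fields. We call $N$ \emph{regular} if it has no pole along the diagonal. Its restriction to the diagonal is then a one-form, denoted by $\tr N$. The basic non-regular kernel is
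\begin{equation}
K_0=\frac{\sqrt{dz_+dz_-}}{z_+-z_-},
\end{equation}
which has the same form in each of the coordinates $t$.

\begin{lemma}\label{lem:kernels}
Let $P\in\mc D$.
\begin{enumerate}
\item The kernel $[P,K_0]$ is regular. It is holomorphic at $(p,p)$ if $P$ is holomorphic at $p$.
\item If $N$ is regular, then $\tr[P,N]=dh$, where $h$ is a bilinear differential expression in $P$ and $N$.
\item For any local coordinate $\xi$, the kernel $K_0-\sqrt{d\xi_+d\xi_-}/(\xi_+-\xi_-)$ is regular and has zero trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear for functions and for $\del_t$. They extend to products, because $[PQ,K_0]=P[Q,K_0]+[P,K_0]Q$ and $[PQ,N]=[P,QN]+[Q,NP]$. In (3), the poles cancel and the difference is antisymmetric.
\end{proof}

\subsection{Leaky Hurwitz numbers}
Fix an integer $k\ge1$ and put $\kappa=k\hbar/2$. Let $\bar w(s)\neq0$ be a rational function without a pole at $0$, and let $S(z)=\sum_{q\ge1}s_qz^q$ be rational. On the semi-infinite wedge space of $\bigoplus_{l\in\Z+1/2}\C v_l$, we have the usual operators $E_{ij}$, $J_m=\sum_lE_{l-m,l}$, and $J(X)=\sum_mJ_mX^{m-1}dX$. Following \cite{HK26}, set
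\begin{equation}
W=\frac1\hbar\sum_l\bar w(\hbar l+\kappa)E_{l+k,l},\qquad
\check S=\sum_{q\ge1}\frac{s_qJ_{-q}}{q\hbar},\qquad G=e^We^{\check S}.
\end{equation}
The leaky Hurwitz numbers are generated by the connected correlators
\begin{equation}\label{eq:omega}
\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}=\big\langle J(X_1)\dotsm J(X_n)\,G\big\rangle^\circ.
\end{equation}
These are power series in the $X_i$, apart from the term $dX_1dX_2/(X_1-X_2)^2$ of $\omega_2$. The spectral curve of \cite{HK26} is $\P^1$, with $B=dz_1dz_2/(z_1-z_2)^2$ and
\begin{equation}\label{eq:curve}
H=z^k\bar w(S),\qquad y=S+kH,\qquad A=X^k=e^{kx}=\frac{H}{\bar w(y)}.
\end{equation}
As for any spectral curve, $y$ is required to be non-constant. We choose the root $X=z+O(z^2)$, and substitute $X_i=X(z_i)$ in \eqref{eq:omega}. Let $\mc P$ be the set of zeroes of $dx$, and let $Z\subset\C$ be the set of finite zeroes and poles of $\bar w$.

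\subsection{Topological recursion}\label{sec:defTR}
Like \cite{HK26}, we use the recursion of \cite{ABDKS25a}. It allows zeroes of $dx$ of any order, and agrees with that of \cite{EO07} in the classical setting.

Consider any family of symmetric differentials $\omega_n$ such that
\begin{equation}
\omega_n^\st=\omega_n-\delta_{n,1}\hbar^{-1}y\,dx-\delta_{n,2}B
\end{equation}
is a power series in $\hbar$, with rational coefficients that have no poles on the diagonals. For $n\geq0$ and $I\subset\set n$, put
\begin{equation}\label{eq:T}
\mc T_I=\sum_{m\ge1}\frac1{m!}\int_{z_-}^{z_+}\!\!\dotsi\int_{z_-}^{z_+}\Big(\omega_{m+|I|}(z'_{\set m},z_I)-\delta_{m,2}\delta_{I,\emptyset}\frac{dx'_1dx'_2}{(x'_1-x'_2)^2}\Big).
\end{equation}
Specialise the end points to $x(z_\pm)=x(z)\pm u\hbar/2$, and define
\begin{equation}\label{eq:W}
\mc W_n(z,u;z_{\set n})=\frac{dx}{u\hbar}\,e^{\mc T_\emptyset-uy}\sum_{\pi\vdash\set n}\prod_{I\in\pi}\mc T_I,
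\qquad
\rho(\alpha)=\sum_{r\ge0}\Big(-d\frac1{dy}\Big)^r[u^r]\alpha,
\end{equation}
where $\pi$ runs over set partitions. Then $\mc W_n^+=\mc W_n-\delta_{n,0}\,dx/(u\hbar)$ is a power series in $\hbar$ with coefficients polynomial in $u$, and $[u^0]\mc W_n=\omega_{n+1}-\delta_{n,0}\hbar^{-1}y\,dx$. The family \emph{satisfies topological recursion} if, for all $n\ge0$ and generic $z_{\set n}$,
\begin{itemize}
\item[(P)] $\omega^\st_{n+1}(z,z_{\set n})$ is holomorphic at $z=p$, for every $p\notin\mc P$;
\item[(L)] $\rho(\mc W_n)$ is holomorphic at $z=p$, for every $p\in\mc P$.
\end{itemize}
These conditions determine the family by induction on the order in $\hbar$. Indeed, the terms of $\rho(\mc W_n)$ with $r\ge1$ involve only lower orders. So (L) prescribes the principal parts of $\omega_{n+1}^\st$ on $\mc P$, and (P) says that it is their sum. This is the residue formula of \cite{ABDKS25a}.

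\subsection{Fock space formalism}
Identify $v_l$ with $X^{l-1/2}\sqrt{dX}$. Then $J_{-q}$ and $\hbar W$ are induced by the one-particle operators $X^q$ and $X^k\bar w(\hbar\theta+\kappa)$, for which we keep the same names. These, and $G^{\pm1}$, lie in the ring
\begin{equation}
\mc N=\Big\{\sum_{j\ge j_0}X^jf_j(\theta)\ \Big|\ j_0\in\Z,\ f_j\in\C[\theta](\!(\hbar)\!)\Big\}.
\end{equation}
Looking at lowest powers of $X$ shows that $\mc N$ has no zero divisors.

We recall two standard facts on the free fermions $\psi(X)=\sum_l\psi_lX^{-l-1/2}\sqrt{dX}$ and $\psi^*(X)=\sum_l\psi^*_lX^{l-1/2}\sqrt{dX}$, see \cite{MJD00}. First, as $\langle0|G=\langle0|$, Wick's theorem holds with the propagator $\langle\psi(X_-)\psi^*(X_+)G\rangle=GK_0G^{-1}$, which is $K_0$ plus a power series. Second, $\psi(X_-)\psi^*(X_+)=K_0\,{:}\exp\int_{X_-}^{X_+}J{:}$. For a kernel $K$, let $M_0[K]=K$ and
\begin{equation}
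M_n[K]=(-1)^n\sum_{\sigma\in\mathfrak S_n}K(z_+,z_{\sigma(1)})K(z_{\sigma(1)},z_{\sigma(2)})\dotsm K(z_{\sigma(n)},z_-).
\end{equation}
Each fact evaluates the connected correlator of $\psi(X_-)\psi^*(X_+)$ with $J(X_1),\dotsc,J(X_n)$, and together they give
\begin{equation}\label{eq:BF}
M_n[GK_0G^{-1}]=\frac{\sqrt{dx_+dx_-}}{x_+-x_-}\,e^{\mc T_\emptyset}\sum_{\pi\vdash\set n}\prod_{I\in\pi}\mc T_I .
\end{equation}
Here we have replaced $X$ by $x=\log X$, both in the prefactor and in the term subtracted in \eqref{eq:T}. The two changes cancel, since the subtracted terms differ by $d_1d_2\log\frac{X_1-X_2}{x_1-x_2}$. On the diagonal, \eqref{eq:BF} becomes the familiar determinantal formula, cf.\ \cite{ABDKS25b},
\begin{equation}\label{eq:det}
\omega_{n+1}=\tr\big(M_n[GK_0G^{-1}]-\delta_{n,0}K_0\big).
\end{equation}

\section{Cut-and-join as a change of frame}\label{sec:frames}

In this section, we express both $\omega_{n+1}$ and $\rho(\mc W_n)$ as traces of a single kernel. No condition on $\bar w$ or $S$ is needed yet.

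\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Let $\hat P\in P+\hbar\mc D$, where $P$ is a non-constant rational function. There is a $V\in1+\hbar\mc D$ with $V\hat PV^{-1}=P$, unique up to left multiplication by a function. Moreover:
\begin{enumerate}
\item if $\hat P$ is holomorphic at $p$ and $dP(p)\ne0$, then $V$ can be chosen holomorphic at $p$;
\item if $\hat P\in P\Gamma_m$ and $d\log P$ has order $r-1$ at $p$, with $r\le m$, then $V$ can be chosen in $\Gamma_{m-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\hbar^j$ in $V\hat P=PV$ reads $[P,V_j]=\sum_{i<j}V_i\hat P_{j-i}$. For a vector field $v$ and a function $c$, we have
\[
[P,cv^n]=-n\,c\,v(P)\,v^{n-1}-\tbinom n2c\,v^2(P)\,v^{n-2}-\dotsb.
\]
Hence only functions commute with $P$, and $[P,\cdot\,]$ is surjective, by induction on the order. This gives existence and uniqueness. In case (1), take $v=\del_t$. As $v(P)$ is a unit of $\mc O$, the induction stays within holomorphic operators. In case (2), take $v=t\del_t$. As $v^i(P)\in v(P)\mc O=Pt^r\mc O$ for $i\ge1$, the map $[P,\cdot\,]$ sends $t^{m-r}L$ onto $Pt^mL$, which contains the right-hand side.
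\end{proof}

We lift \eqref{eq:curve} to $\mc D$ by
\begin{equation}\label{eq:ops}
\hat s=S+\hbar\theta,\qquad\hat H=z^k\bar w(\hat s+\kappa),\qquad\hat y=\hat s+k\hat H,\qquad\hat A=\hat H\,\bar w(\hat y+\kappa)^{-1}.
\end{equation}
From $[\hat s,z^k]=k\hbar z^k$ we obtain
\begin{equation}\label{eq:comm}
[\hat s,\hat H]=[\hat y,\hat H]=k\hbar\hat H,\qquad[\hat y,\hat A]=k\hbar\hat A.
\end{equation}
The next lemma shows that the zeroes of $H$ cause no poles in $\hat A^{-1}$.

\begin{lemma}\label{lem:R}
Write $\bar w=w_1/w_2$ in lowest terms. Then $\hat A^{-1}=z^{-k}+R$, where $R$ is a non-commutative polynomial in $\hbar$, $\hat s$, $\hat H$, $w_2(\hat y+\kappa)^{-1}$, and $w_2(\hat s-\kappa)^{-1}$.
\end{lemma}

\begin{proof}
Put $a=\hat s+\kappa$ and $b=\hat y+\kappa=a+k\hat H$. Then
\[
\bar w(b)-\bar w(a)=w_2(b)^{-1}\big(w_1(b)w_2(a)-w_2(b)w_1(a)\big)w_2(a)^{-1}.
\]
Expand the middle factor into words in $a$ and $\hat H$. The words without $\hat H$ cancel. In each of the others, move the last $\hat H$ to the far right by $\hat Hf(a)=f(a-k\hbar)\hat H$. This gives $\bar w(b)=\bar w(a)+R\hat H=(z^{-k}+R)\hat H$.
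\end{proof}

\begin{definition}
A \emph{frame} is an element $V\in1+\hbar\mc D$. To work in the frame $V$ means to replace each operator $\hat P$ of \eqref{eq:ops} by $V\hat PV^{-1}$, keeping its name, and to put $K=VK_0V^{-1}$. We call $V=1$ the \emph{initial frame}. A frame is an \emph{$x$-frame} if $\hat A=A$ in it, and a \emph{$y$-frame} if $\hat y=y$ in it.
\end{definition}

Both kinds of frame exist by Lemma~\ref{lem:straight}. In an $x$-frame, we define $\hat x=x$ and $M_n=M_n[K]$. We carry these to all other frames by conjugation, treating $z_{\set n}$ as parameters. This is consistent, because two $x$-frames differ by a function, which cancels at each $z_i$. Since only functions commute with $A$ or with $y$, \eqref{eq:comm} gives
\begin{equation}\label{eq:tilde}
\hat y=\tilde y+\hbar\del_x\quad\text{in an $x$-frame},\qquad\text{and hence}\qquad\hat x=\tilde x-\hbar\del_y\quad\text{in a $y$-frame},
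\end{equation}
where $\tilde y-y$ and $\tilde x-x$ are functions divisible by $\hbar$.

In any frame, $\hat x$ can be recovered from $\hat A$. Write $\hat A=TAT^{-1}$ and $\hat x=TxT^{-1}$. The Leibniz rule says that $Tf(A)=\sum_r\frac1{r!}f^{(r)}(A)\sum_j\binom rj(-A)^{r-j}TA^j$. The inner sum is the $r$-fold commutator of $T$ with $A$, so the series converges $\hbar$-adically. For $f=\frac1k\log$, we find
\begin{equation}\label{eq:log}
\hat x-x=-\sum_{r\ge1}\frac1{kr}\sum_{j=1}^r(-1)^j\binom rj\big(A^{-j}\hat A^j-1\big).
\end{equation}

\subsection{The multidifferentials}
In an $x$-frame, we define the point-split trace of a kernel by
\begin{equation}
\tr_uN=dx\cdot\exp\Big(\frac1\hbar\int_{z_-}^{z_+}\tilde y\,dx\Big)\frac{N}{\sqrt{dx_+dx_-}}\bigg|_{x_\pm=x\pm u\hbar/2}.
\end{equation}

\begin{proposition}\label{prop:x}
The $\omega_n^\st$ are power series in $\hbar$ with rational coefficients, and have no poles on the diagonals or on $z_i=0$. In any $x$-frame, we have
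\begin{equation}\label{eq:xframe}
\omega_{n+1}=\tr(M_n-\delta_{n,0}K_0)+\delta_{n,0}\hbar^{-1}\tilde y\,dx,\qquad e^{uy}\mc W_n=\tr_uM_n.
\end{equation}
\end{proposition}

\begin{proof}
Multiplying the frame by a function $\phi$ multiplies $M_n$ by $\phi(z_+)/\phi(z_-)$ and subtracts $\hbar\,d\log\phi$ from $\tilde y\,dx$. The right-hand sides of \eqref{eq:xframe} do not change, so it suffices to treat one $x$-frame.

We start in the initial frame at $p=0$, and write $\mc N$ in the variable $z$, so that $L\subset\mc N$. From $[\hbar\theta,\check S]=S$ and $[\theta,W]=kW$, we get
\[
G^{-1}\hbar WG=\hat H,\qquad G^{-1}\hbar\theta\,G=\hat y.
\]
Conjugating $z^{-k}\hbar W=\bar w(\hbar\theta+\kappa)$ therefore gives $G^{-1}z^{-k}G\,\hat H=\bar w(\hat y+\kappa)=(z^{-k}+R)\hat H$. Here $R\in L$ by Lemma~\ref{lem:R}, as $w_2(0)\neq0$. Cancelling $\hat H$, we find $G^{-1}z^kG=\hat A\in A\Gamma_k$. By Lemma~\ref{lem:straight}(2), there is an $x$-frame $U\in\Gamma_k$.

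Let $C\in\mc N$ be the pull-back of half-densities along $z\mapsto X(z)$, so that $Cz^kC^{-1}=A$ and $C\theta C^{-1}=\del_x$. Then $GU^{-1}C=\sum_jz^jf_j(\theta)$ commutes with $z^k$. The $f_j$ are thus $k$-periodic in $\theta$, hence independent of $\theta$. So $CG=\phi U$ for a series $\phi(z)$. Conjugating $\hat y$ by both sides gives $\hbar\del_x=\phi(\tilde y+\hbar\del_x)\phi^{-1}$, that is, $\hbar\,d\log\phi=\tilde y\,dx$. We conclude that the substitution $X=X(z)$ turns $GK_0G^{-1}$ into
\[
\phi\,UK_0U^{-1}\phi^{-1}=\exp\Big(\frac1\hbar\int_{z_-}^{z_+}\tilde y\,dx\Big)K.
\]
With Lemma~\ref{lem:kernels}(3), equations \eqref{eq:det} and \eqref{eq:BF} now become \eqref{eq:xframe}.

The first formula shows that $\omega_n^\st$ is a power series in $\hbar$ with rational coefficients. By \eqref{eq:omega}, these are holomorphic at the origin, which lies on all diagonals and on all hyperplanes $z_i=0$.
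\end{proof}

\subsection{The loop equations}

\begin{proposition}\label{prop:y}
In any $y$-frame, we have
\begin{equation}\label{eq:yframe}
\rho(\mc W_n)=\tr(M_n-\delta_{n,0}K_0)-\delta_{n,0}\hbar^{-1}(\tilde x-x)\,dy.
\end{equation}
\end{proposition}

\begin{proof}
We work near a generic point, with a branch of $x$. Write $\equiv$ for equality modulo forms $d(e^{uy}h)$, where $h$ is polynomial in $u$ at each order in $\hbar$. Consider the regular kernel and the one-form
\[
N=\tfrac12\big(\hat x\,[\hat y,M_n]+[\hat y,M_n]\,\hat x\big),\qquad\Omega=\tr\big(e^{u\hat y/2}Ne^{u\hat y/2}\big).
\]
By Lemma~\ref{lem:kernels}(2), the value of $\Omega$ in any frame is $\equiv$ its value in a $y$-frame.

In an $x$-frame, $e^{u\hat y/2}$ shifts $x$ by $u\hbar/2$ and multiplies by $\exp\big(\hbar^{-1}\int_x^{x+u\hbar/2}\tilde y\,dx\big)$. Hence $\Omega=\tr_uN=x\tr_u[\hat y,M_n]$. As $[\hat y,M_n]=(\tilde y_+-\tilde y_-+\hbar\del_{x_+}+\hbar\del_{x_-})M_n$, equation \eqref{eq:xframe} gives
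\[
\Omega=\hbar x\,d\Big(\frac{e^{uy}\mc W_n}{dx}\Big)\equiv e^{uy}\big(\delta_{n,0}\,x\,dy-\hbar\mc W_n^+\big).
\]
In a $y$-frame, $[\hat y,M_n]=(y_+-y_-)M_n$. So \eqref{eq:tilde} and Lemma~\ref{lem:kernels}(3) give
\[
\Omega=e^{uy}\tr N=e^{uy}\big(\delta_{n,0}\,\tilde x\,dy-\hbar\tr(M_n-\delta_{n,0}K_0)\big).
\]
Now divide both expressions by $e^{uy}$ and apply $\rho$, which annihilates $e^{-uy}d(e^{uy}h)=dh+uh\,dy$.
\end{proof}

\subsection{A local criterion}
For $n=0$, it will be convenient to ignore simple poles. The following lemma allows this. The pairing in its proof is a form of the Kac--Peterson cocycle \cite{KP81}.

\begin{lemma}\label{lem:res}
The form $\omega_1^\st$ has no residues.
\end{lemma}

\begin{proof}
Fix $p$. For $P,Q\in\mc D$ with $Q$ invertible, put $\tau(P,Q)=\Res_p\tr\big(PQ^{-1}[Q,K]\big)$. By Lemma~\ref{lem:kernels}(2), this does not depend on the frame, and $\tau(P,QQ')=\tau(P,Q)+\tau(P,Q')$ whenever $Q'$ commutes with $P$.

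In an $x$-frame, $A^{-1}[A,K]=(1-e^{-k(x_+-x_-)})K$. Write $K=\big(\frac1{x_+-x_-}+\mu\big)\sqrt{dx_+dx_-}$ and apply $\tilde y+\kappa+\hbar\del_{x_+}$. The trace of the result is $\big(k\tilde y+k\kappa+k\hbar\mu-k^2\hbar/2\big)dx=k\hbar\,\omega_1$. Thus
\[
\tau(\hat y+\kappa,\hat A)=k\hbar\Res_p\omega_1.
\]
The same calculation in the initial frame gives $\tau(\hat s+\kappa,z^k)=k\Res_pS\,dz/z$. In that frame, $\hat A\,\bar w(\hat y+\kappa)=\hat H=z^k\bar w(\hat s+\kappa)$, so
\[
\tau(\hat y+\kappa,\hat A)=\tau(\hat s+\kappa,z^k)+\tau\big(\hat s+\kappa,\bar w(\hat s+\kappa)\big)+k\tau(\hat H,\hat H)-\tau\big(\hat y+\kappa,\bar w(\hat y+\kappa)\big).
\]
The last three terms have the shape $\tau(\hat P,f(\hat P))$. Straightening $\hat P$ to its leading term $P$ shows that this equals $\Res_pP\,d\log f(P)$. (If $S=0$, then $\hat s$ cannot be straightened, but it commutes with $K_0$ and its term vanishes.) Therefore $\hbar\Res_p\omega_1$ does not depend on $\hbar$, and equals its leading term $\Res_py\,dx$.
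\end{proof}

\begin{corollary}\label{cor:criterion}
Let $p\in\P^1$, and let $V$ be a frame which is holomorphic at $p$.
\begin{enumerate}
\item If $V$ is an $x$-frame and $(\tilde y-y)\,dx$ has at most a simple pole at $p$, then \textup{(P)} holds at $p$.
\item If $V$ is a $y$-frame and $(\tilde x-x)\,dy$ has at most a simple pole at $p$, then \textup{(L)} holds at $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the frame $V$, the kernel $M_n-\delta_{n,0}K_0$ is holomorphic at $(p,p)$ for generic $z_{\set n}$. For $n=0$, it is $[V,K_0]V^{-1}$, and Lemma~\ref{lem:kernels}(1) applies. For $n\ge1$, it depends on $z_\pm$ only through factors $(VK_0U^{-1})(z_+,z_i)$ and $(UK_0V^{-1})(z_j,z_-)$, where $U$ is an $x$-frame.

By \eqref{eq:xframe} or \eqref{eq:yframe}, the form in question is thus holomorphic at $p$ for $n\ge1$, and has at most a simple pole for $n=0$. Its residue vanishes by Lemma~\ref{lem:res}, since $\rho(\mc W_0)-\omega_1^\st$ is exact.
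\end{proof}

\section{Topological recursion for fixed leakiness}\label{sec:TR}

We can now state and prove the theorem.

\begin{assumption}\label{ass}
The curve \eqref{eq:curve} is non-degenerate in the following sense.
\begin{itemize}
\item[(N1)] At points of $\C^*$ where $S$ and $y$ are finite, the zeroes and poles of $X^k$ are simple.
\item[(N2)] At points of $\C^*$ where $S$ is finite, the poles of $y$ are simple.
\item[(N3)] The set $Z$ contains neither $S(\infty)$ nor the value of $y$ at any pole of $S$.
\end{itemize}
\end{assumption}

\begin{theorem}[{cf.\ \cite[Theorem~7.1]{HK26}}]\label{thm:main}
Let $k\ge1$, and let $\bar w$ and $S$ be rational functions satisfying Assumption~\ref{ass}. Then the multidifferentials \eqref{eq:omega} of leaky Hurwitz numbers satisfy topological recursion on the spectral curve \eqref{eq:curve}.
\end{theorem}

\begin{remark}\label{rem:compare}
Suppose that $\bar w$ has no repeated factors, as in \cite{HK26}. Then (N1) and (N2) hold as soon as $S-b$ and $y-b$ have only simple zeroes in $\C^*$ for all $b\in Z$. This is clear from \eqref{eq:curve}, once we note that $y=S$ at the zeroes of $H$.

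The proof in \cite{HK26} applies symplectic duality, in the second of the cases listed in \cite[Section~2.5]{HK26}, to the pairs $(S,\log z)$ and $(y,\frac1k\log H)$. That case requires the zeroes of $S-b$ and $y-b$ to be simple. It also requires them to avoid the poles of $d\log z$ and $d\log H$, respectively, which implies (N3). So Theorem~\ref{thm:main} covers all data that meet the hypotheses of that proof. We put no condition on the point $z=0$, on the orders of the zeroes of $dx$, or on the orders of the poles of $S$.
\end{remark}

The remaining data are reached by a limit.

\begin{corollary}
Let $\bar w$ have no repeated factors, and let $S$ be arbitrary. For all but finitely many $\varepsilon$, and then all but finitely many $\beta$, topological recursion holds for $(\beta\bar w,S+\varepsilon z)$. The expansions of these differentials tend to \eqref{eq:omega} as $(\beta,\varepsilon)\to(1,0)$.
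\end{corollary}

\begin{proof}
We check (N3) and the condition of Remark~\ref{rem:compare}. Choose $\varepsilon$ to be a regular value of $(b-S)/z$ for all $b\in Z$, such that $S+\varepsilon z$ has a pole at $\infty$, and rename this function $S$. Choose $k\beta\neq0$ to be a regular value of all $(b-S)/H$, such that $y=S+k\beta H$ has a pole at each pole of $S$. A zero of $y-b$ in $\C^*$ is then simple if $H\ne0$ there. If $H=0$ there, then $dy=(1+k\beta z^k\bar w'(b))\,dS$, which excludes finitely many more $\beta$. Finally, each coefficient of \eqref{eq:omega} is a polynomial in $\beta$ and $\varepsilon$.
\end{proof}

To prove the theorem, we apply Corollary~\ref{cor:criterion} at each $p\ne0$. We first treat the points where $z$, $S$, and $y$ are finite, and then their poles.

\subsection{The finite points}

\begin{lemma}\label{lem:finite}
Let $S$ and $y$ be finite at $p\in\C^*$. Then \textup{(P)} holds at $p$ if $p\notin\mc P$, and \textup{(L)} holds at $p$ if $p\in\mc P$.
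\end{lemma}

\begin{proof}
As $H$ is finite at $p$, the value $S(p)$ is not a pole of $\bar w$. So $\hat s$, $\hat H$, and $\hat y$ are holomorphic at $p$ in the initial frame. If $y(p)$ is a pole of $\bar w$, then $\hat A$ is holomorphic by \eqref{eq:ops}. Otherwise, $\hat A^{-1}$ is holomorphic by Lemma~\ref{lem:R}. Call this holomorphic operator $\hat\xi$, with leading term $\xi=A^{\pm1}$.

Let $p\notin\mc P$. Then $d\xi=\pm k\xi\,dx$ does not vanish at $p$, where we use (N1) if $\xi(p)=0$. Lemma~\ref{lem:straight}(1), applied to $\hat\xi$, gives an $x$-frame holomorphic at $p$. In it, $\hat y$ and $\del_x$ are holomorphic, hence so is $\tilde y$. As the poles of $dx$ are simple, Corollary~\ref{cor:criterion}(1) applies.

Let $p\in\mc P$. Then $A(p)\ne0,\infty$, so $\hat A$ is holomorphic and $\bar w(y)=H/A$ is finite at $p$. The relations $H=A\bar w(y)$ and $S=y-kH$, with the leading term of Lemma~\ref{lem:R}, express $z^{-k}$ near $p$ as a holomorphic function of $A$ and $y$. As $dA(p)=0$, this forces $dy(p)\ne0$. Lemma~\ref{lem:straight}(1), applied to $\hat y$, gives a $y$-frame holomorphic at $p$. In it, $\tilde x-x$ is holomorphic by \eqref{eq:tilde} and \eqref{eq:log}, so Corollary~\ref{cor:criterion}(2) applies.
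\end{proof}

\subsection{The poles}
Now let $p$ be a pole of $z$, $S$, or $y$. Consider a pair of operators $(\hat P,\hat Q)$ whose leading terms are functions $P$ and $Q$, and let $m\ge0$ be the order of the pole of $Q$ at $p$. We call the pair \emph{tame} if
\begin{equation}
\hat P\in P\Gamma_m\qquad\text{and}\qquad\hat Q\in Q+\hbar L.
\end{equation}
In that case $\hat Q+\kappa-b\in(Q-b)\Gamma_m$ for every complex number $b\ne Q(p)$. Factoring $\bar w$, we obtain:
\begin{equation}\label{eq:move}
\text{if $(\hat P,\hat Q)$ is tame and $Q(p)\notin Z$, then $\big(\hat P\,\bar w(\hat Q+\kappa)^{\pm1},\hat Q\big)$ is tame.}
\end{equation}

\begin{lemma}\label{lem:tame}
There is a frame, holomorphic at $p$, in which $(\hat A,\hat y)$ is tame. If $y$ is finite at $p$, then $A$ has a pole at $p$.
\end{lemma}

\begin{proof}
We first make $(\hat H,\hat s)$ tame.
\begin{itemize}
\item Let $p=\infty$. Then $\theta\in L$, so $(z^k,\hat s)$ is tame in the initial frame. By (N3), we can apply \eqref{eq:move}.
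\item Let $p\neq\infty$ be a pole of $S$, of order $m$. Then $\hat s\in S\Gamma_{m-1}$, and we straighten $\hat s$ by some $V\in\Gamma_{m-1}$. By \eqref{eq:estimate}, $Vz^kV^{-1}\in z^k\Gamma_m$, and we can apply \eqref{eq:move}.
\item Let $z$ and $S$ be finite at $p$. By (N2), $H$ has a simple pole. The operators $\hat s$ and $\hat H^{-1}$ are holomorphic, and we straighten $\hat H^{-1}$ by Lemma~\ref{lem:straight}(1). By \eqref{eq:comm}, $\hat s$ then differs from $k\hbar\,\del_{\log H}\in\hbar L$ by a function, which is holomorphic. So $\hat H=H$ and $\hat s\in S+\hbar L$.
\end{itemize}

Next, we make $(\hat H,\hat y)$ tame. If $H$ is finite at $p$, this is already the case, as $\hat H\in H+\hbar L$ and the poles of $S$ and $y$ have the same order. If $H$ has a pole, we straighten $\hat H$ by some $V\in\Gamma_m$, where $m\geq0$ is the order of the pole of $S$. By \eqref{eq:estimate}, we still have $\hat s\in S+\hbar L$. Thus $\hat H=H$ and $\hat y\in y+\hbar L$.

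Finally, if $S$ is finite at $p$, then $y$ has a pole there; for $p=\infty$, this follows from (N3). So if $y$ is finite at $p$, then $S$ and $H$ have poles, $y(p)\notin Z$ by (N3), and $A=H/\bar w(y)$ has a pole. In all cases $y(p)\notin Z$, and \eqref{eq:move} shows that $(\hat A,\hat y)$ is tame.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $m\ge0$ be the order of the pole of $y$ at $p$, and let $r-1$ be the order of $dx$ at $p$. If $r\le m$, then \textup{(P)} holds at $p$. If $m\ge1$, then \textup{(L)} holds at $p$.
\end{lemma}

\begin{proof}
We start from the frame of Lemma~\ref{lem:tame}, and use Lemma~\ref{lem:straight}(2) and Corollary~\ref{cor:criterion}.

If $r\le m$, we straighten $\hat A$ by some $V\in\Gamma_{m-r}$. By \eqref{eq:estimate}, we then have $\hat y\in y+\hbar\,t^{-r}L$. As $\del_x\in t^{-r}L$, the function $\tilde y-y$ has order at least $-r$. So $(\tilde y-y)\,dx$ has at most a simple pole.

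If $m\ge1$, we straighten $\hat y\in y\Gamma_m$ by some $V\in\Gamma_m$. We still have $\hat A\in A\Gamma_m$, so $\hat x-x\in\hbar\,t^mL$ by \eqref{eq:log}. As $\del_y\in t^mL$, the function $\tilde x-x$ has order at least $m$. So $(\tilde x-x)\,dy$ has at most a simple pole.
\end{proof}

\subsection{The final proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:x}, the $\omega_n$ form a family as in Section~\ref{sec:defTR}, and (P) holds at $p=0$, which is a pole of $dx$. Lemma~\ref{lem:finite} deals with the other points where $z$, $S$, and $y$ are finite. At the remaining points, we use the notation of Lemma~\ref{lem:poles}. By Lemma~\ref{lem:tame}, $m=0$ implies $r=0$. If $p\notin\mc P$, then $r\le1$, so $r\le m$ and (P) holds. If $p\in\mc P$, then $r\ge2$, so $m\ge1$ and (L) holds.
\end{proof}

\begin{remark}
The zeroes of $dx$ with $r\le m$ are those called non-special in \cite{ABDKS25a}. Both (P) and (L) hold there, so it makes no difference whether they are included in $\mc P$.
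\end{remark}

\section{Failure in degenerate cases}\label{sec:degenerate}

In this section, we show that the absence of repeated factors cannot replace Assumption~\ref{ass}. We begin with a violation of (N3).

\begin{example}\label{ex:Bessel}
Let $k=2$, $\bar w(s)=s$, and $S=z/(1+z^2)$. Then
\[
A=\frac{z^2}{1+2z^2},\qquad dx=\frac{dz}{z(1+2z^2)},\qquad y=\frac{z(1+2z^2)}{1+z^2}.
\]
Equation \eqref{eq:ops} gives $\hat A=A$ and $\hat y=y+\hbar\del_x$ in the initial frame. By \eqref{eq:xframe}, $\omega_1=\hbar^{-1}y\,dx$, so $\omega_{1,1}=0$. However, $dx$ has a simple zero at $\infty$, where $y$ has a simple pole. In a local coordinate $\zeta$ with $x=x(\infty)+\zeta^2/2$ and $y\sim c/\zeta$, the recursion gives $\omega_{1,1}$ the principal part $-d\zeta/(8c\zeta^2)\neq0$.
\end{example}

If $\bar w$ and $S$ are non-constant polynomials, then (N2) and (N3) are automatic. For such data, with $\bar w$ free of repeated factors, the next result shows that Theorem~\ref{thm:main} covers every case in which its conclusion is true.

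\begin{proposition}\label{prop:necessary}
Suppose that $\bar w$ has no repeated factors and that \textup{(N1)} fails at $p$. Then $\omega_{0,3}$ has a pole at $p$, although $p\notin\mc P$.
\end{proposition}

This happens for $k=1$, $\bar w(s)=s(1+s)$, and $S=z/4$, where $X^{-1}=z^{-1}(1+z/2)^2(1+z^2/4)$.

\begin{proof}
Let $A(z,s)$ be the function obtained from \eqref{eq:curve} by treating $s=S$ as an independent variable, and let a prime denote the total $z$-derivative along $s=S(z)$. By \eqref{eq:ops}, the coefficient of $\hbar$ in $\hat A$ is $a\del_z$ plus a function, where $a=z\del_sA$. So an $x$-frame has the form $1+\hbar U_1+\dotsb$, where $U_1$ has top-order term $-\frac a{2A'}\del_z^2$.

By the residue theorem, $[U_1,K_0](z_1,z_2)=\sum\Res_zK_0(z_1,z)\,(U_1K_0)(z,z_2)$, summed over the poles of $U_1$. The case $G=1$ of \eqref{eq:BF} reads $M_3[K_0]=K_0\prod_{i=1}^3\frac{(z_+-z_-)\,dz_i}{(z_i-z_+)(z_i-z_-)}$. Hence the coefficient of $\hbar$ in \eqref{eq:xframe} is
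\[
\omega_{0,3}=-\sum\Res_z\tr\big(U_1M_3[K_0]\big)=\sum\Res_z\frac{a\,dz}{A'}\prod_{i=1}^3\frac{dz_i}{(z-z_i)^2}.
\]
It suffices to show that $a/A'$ has a pole at $p$.

Let $\xi(z,s)=A(z,s)^{\pm1}$ be the power that is holomorphic and zero at $(p,S(p))$. We claim that $\del_z\xi\ne0$ there. If $\bar w(S(p))\ne0$, then $\xi$ is a unit times $s+kz^k\bar w(s)-y(p)$. Otherwise, $\xi(z,S(p))=z^{-k}+k\frac{d\bar w}{ds}(S(p))$. In both cases the claim follows. Since $\xi'=\del_z\xi+S'\del_s\xi$ vanishes at $p$, we get $\del_s\xi\ne0$. So $a/A'=z\del_s\xi/\xi'$ has a pole at $p$.
\end{proof}

\begin{remark}
We do not reproduce the extension to repeated factors in \cite[Corollary~7.3]{HK26}, because the limit taken there can leave poles outside $\mc P$. Take $k=1$, $\bar w(s)=s^2/2$, and $S=z$, so that $X=z(1+z^2/2)^{-2}$ violates (N1). The recursion at the two zeroes of $dx$ would make $\omega_{1,1}$ a linear combination of $d\alpha_i$ and $d(d\alpha_i/dx)$, where $\alpha_i=z^i/(1-\frac32z^2)$ and $i=0,1$. For $m=2j+1$, the ratio of $[\hbar^1]\langle J_mG\rangle$ to $m\,[X^m]\alpha_1=m\,2^{-j}\binom{2m-1}{j}$ would then be an affine function of $m$.

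Now $W$ adds a box of content $c$ to a partition with weight $\hbar c^2/2$. The Murnaghan--Nakayama rule gives $[\hbar^1]\langle J_mG\rangle=0,\frac34,10$ for $m=1,3,5$. The ratios are $0,\frac1{10},\frac29$, which are not in arithmetic progression.
\end{remark}

\begin{thebibliography}{ABDKS25c}

\bibitem[ABDKS24]{ABDKS24}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Symplectic duality via log topological recursion}, Commun. Number Theory Phys. 18 (2024). arXiv:2405.10720.

\bibitem[ABDKS25a]{ABDKS25a}
\bysame, \emph{Degenerate and irregular topological recursion}, Comm. Math. Phys. 406 (2025). arXiv:2408.02608.

\bibitem[ABDKS25b]{ABDKS25b}
\bysame, \emph{KP integrability through the $x$--$y$ swap relation}, Selecta Math. (N.S.) 31 (2025). arXiv:2309.12176.

\bibitem[ABDKS25c]{ABDKS25c}
\bysame, \emph{A universal formula for the $x$--$y$ swap in topological recursion}, J. Eur. Math. Soc. (2025). arXiv:2212.00320.

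\bibitem[ABDKS26]{ABDKS26}
\bysame, \emph{Topological recursion for spin enumeration of hypermaps} (2026). arXiv:2610.20464.

\bibitem[ACEH20]{ACEH20}
A.~Alexandrov, G.~Chapuy, B.~Eynard, and J.~Harnad, \emph{Weighted Hurwitz numbers and topological recursion}, Comm. Math. Phys. 375 (2020). arXiv:1806.09738.

\bibitem[ADKMV06]{ADKMV06}
M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no, and C.~Vafa, \emph{Topological strings and integrable hierarchies}, Comm. Math. Phys. 261 (2006).

\bibitem[AKL25]{AKL25}
D.~Accadia, M.~Karev, and D.~Lewa\'nski, \emph{Completed cycles leaky Hurwitz numbers}, Int. Math. Res. Not. IMRN (2025), no.~22.

\bibitem[ALS16]{ALS16}
A.~Alexandrov, D.~Lewa\'nski, and S.~Shadrin, \emph{Ramifications of Hurwitz theory, KP integrability and quantum curves}, J. High Energy Phys. (2016). arXiv:1512.07026.

\bibitem[BBE15]{BBE15}
M.~Berg\`ere, G.~Borot, and B.~Eynard, \emph{Rational differential systems, loop equations, and application to the $q$-th reductions of KP}, Ann. Henri Poincar\'e 16 (2015). arXiv:1312.4237.

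\bibitem[BDKS22]{BDKS22}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions}, J. \'Ec. polytech. Math. 9 (2022).

\bibitem[BDKS24]{BDKS24}
\bysame, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, J. Lond. Math. Soc. 109 (2024). arXiv:2012.14723.

\bibitem[BE09]{BE09}
M.~Berg\`ere and B.~Eynard, \emph{Determinantal formulae and loop equations} (2009). arXiv:0901.3273.

\bibitem[CH26]{CH26}
N.~K.~Chidambaram and A.~Hock, \emph{Bouchard--Eynard topological recursion: $x$--$y$ duality and integrability} (2026). arXiv:2612.39573.

\bibitem[CMR25]{CMR25}
R.~Cavalieri, H.~Markwig, and D.~Ranganathan, \emph{Pluricanonical cycles and tropical covers}, Trans. Amer. Math. Soc. 378 (2025).

\bibitem[EO07]{EO07}
B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

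\bibitem[HK26]{HK26}
M.~A.~Hahn and R.~Kramer, \emph{Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers} (2026). arXiv:2603.06094.

\bibitem[KM95]{KM95}
S.~Kharchev and A.~Marshakov, \emph{On $p$--$q$ duality and explicit solutions in $c\le1$ 2D gravity models}, Internat. J. Modern Phys. A 10 (1995).

\bibitem[KP81]{KP81}
V.~G.~Kac and D.~H.~Peterson, \emph{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Natl. Acad. Sci. USA 78 (1981).

\bibitem[KS91]{KS91}
V.~Kac and A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991).

\bibitem[MJD00]{MJD00}
T.~Miwa, M.~Jimbo, and E.~Date, \emph{Solitons: differential equations, symmetries and infinite dimensional algebras}, Cambridge University Press, 2000.

\bibitem[WY26]{WY26}
C.~Wang and C.~Yang, \emph{Quasi-polynomiality and $N$-point functions of single connected leaky completed Hurwitz numbers} (2026). arXiv:2608.27109.

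\end{thebibliography}

\end{document}
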